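\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\stf}{\mathrm{sf}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\hw}{\hat{w}}
\newcommand{\mmsf}{\textsf{MaxMinSF}}
\newcommand{\rsf}{\textsf{RobustSF}}

\title{Constant-Factor Approximation Algorithms for Max-Min and Robust Steiner Forest under Matroid Constraints}
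\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uncertainty about future demand leads to network design problems in which the possible scenarios are described implicitly. We consider two such problems for Steiner Forest. The input is a graph with edge costs, a set $D$ of terminal pairs, and a matroid $\M=(D,\I)$ whose independent sets are the scenarios. In the Max-Min Steiner Forest problem the goal is to find the scenario whose optimal Steiner forest is most expensive. In the Robust Steiner Forest problem some edges are bought in advance and the rest are bought at an inflated price once the scenario is revealed; the goal is to minimize the worst-case total cost. Constant factors were known for uniform matroids, while for general matroids the best bound for both problems was the $O(\log n)$ of Gupta, Nagarajan and Ravi. We give constant-factor approximations for both problems under every matroid. More generally, we obtain $O(p+q)$-approximations when the scenarios are described by $p$ matroids and $q$ knapsack constraints.
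\end{abstract}

\section{Introduction}

Network design is a central subject in combinatorial optimization, and Steiner Forest is one of its basic problems. The input is an undirected graph $G=(V,E)$ on $n$ vertices with edge costs $c_e\ge 0$, and a set $D$ of terminal pairs $(s_i,t_i)$. For $S\subseteq D$ we write $\stf(S)$ for the minimum cost of a set of edges that connects $s_i$ to $t_i$ for every $i\in S$. When $S$ is known, a classical primal-dual algorithm finds a solution of cost at most $2\,\stf(S)$ \cite{AKR95,GW95}. A network must often be planned before $S$ is known. In the robust model the planner is told only that $S$ belongs to a family $\I\subseteq 2^D$ of \emph{scenarios}, and has to be prepared for all of them.

We study the case in which $\I$ is the family of independent sets of a matroid on $D$ (Section~\ref{sec:prelim} has the definitions). A uniform matroid says that at most $k$ pairs will appear. Partition and laminar matroids place separate limits on regions or classes of customers. The number of scenarios is typically exponential.

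Two problems arise. The first is the problem of the adversary: in Max-Min Steiner Forest ($\mmsf$) we want a scenario $S\in\I$ that maximizes $\stf(S)$. The second is the problem of the planner: in Robust Steiner Forest ($\rsf$) we buy a set $E_0$ of edges today, and after a scenario $S\in\I$ is revealed we complete $E_0$ to a solution for $S$ at prices inflated by a given factor $\lambda\ge1$. The objective is the total cost in the worst scenario.

Even evaluating $\stf(S)$ is NP-hard, and we are interested in approximation algorithms. An $\alpha$-approximation for $\mmsf$ returns, in polynomial time, a scenario $S$ with $\stf(S)\ge \opt/\alpha$. An $\alpha$-approximation for $\rsf$ returns $E_0$ together with a polynomial-time rule for the second stage, such that the total cost in every scenario is at most $\alpha\cdot\opt$.

\subsection{Motivation, Applications to Robust Network Design, and Related Work}

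Demand-robust covering problems with an explicit list of scenarios were introduced by Dhamdhere et al.\ \cite{DGRS05}. Feige et al.\ \cite{FJMM07} initiated the study of exponentially many scenarios through the $k$-robust model, where any $k$ demands may appear. They also identified the max-min problem as a main obstacle: it is the problem of finding the worst case for a given plan. Khandekar et al.\ \cite{KKMS13} gave constant-factor approximations for $k$-robust Steiner Tree, and for $k$-robust Steiner Forest when the graph is a tree. Gupta, Nagarajan and Ravi \cite{GNR14} obtained constant factors for the $k$-robust and $k$-max-min versions of Steiner Forest in general graphs. Their algorithms guess one threshold and separate the demands that are expensive, relative to this threshold, from those that are cheap. This approach is tied to the cardinality constraint, under which all demands are interchangeable.

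In a companion paper, Gupta, Nagarajan and Ravi \cite{GNR16} considered scenarios given by matroids, $p$-systems and knapsack constraints. They reduced the max-min and robust problems to the \emph{online} version of the covering problem. With the online algorithm of Berman and Coulston \cite{BC97}, this yields $O(\log n)$-approximations for $\mmsf$ and $\rsf$ under a matroid, and their bounds for richer constraints carry the same logarithmic factor. To our knowledge these have remained the best bounds. A better online algorithm cannot remove the logarithm, since $\Omega(\log n)$ is a lower bound on the competitive ratio already for Steiner Tree \cite{IW91}. This left open whether the constant factors known for uniform matroids extend to all matroids.

\smallskip
\noindent{\bf Cost sharing:} A second source of motivation is that $\mmsf$ asks us to maximize, over a matroid, a natural monotone function that is not submodular. Cost shares often serve as a substitute for submodularity. \emph{Strict} cost shares were introduced by Gupta et al.\ \cite{GKPR07} to analyze sampling algorithms for rent-or-buy problems, and Fleischer et al.\ \cite{FKLS10} constructed $3$-strict shares for Steiner Forest. \emph{Cross-monotone} cost shares come from mechanism design, and K\"onemann et al.\ \cite{KLSZ08} constructed them for Steiner Forest. Agrawal et al.\ \cite{ADSY12} used cross-monotone shares, together with a summability property, to bound correlation gaps. We use both kinds of shares and do not need summability.

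\subsection{Results and Technical Contribution}

We answer the above question affirmatively for both problems.

\begin{theorem}\label{thm:maxmin}
There is a randomized $32$-approximation algorithm for $\mmsf$ under an arbitrary matroid.
\end{theorem}

\begin{theorem}\label{thm:robust}
There is a deterministic $1520$-approximation algorithm for $\rsf$ under an arbitrary matroid.
\end{theorem}

Our randomized algorithms always return a scenario, and the guarantee holds with high probability. The second stage in Theorem~\ref{thm:robust} is of a simple form. Each pair is given a fixed set of edges in advance, and this set is bought if the pair appears. The theorem therefore also shows that such static policies are within a constant factor of fully adaptive ones. Both results extend to several constraints.

\begin{theorem}\label{thm:general}
Suppose that $\I$ is the intersection of $p$ matroids and $q$ knapsack constraints. There is a randomized $O(p+q)$-approximation algorithm for $\mmsf$ and a deterministic $O(p+q)$-approximation algorithm for $\rsf$. The running times are polynomial even when $p$ and $q$ are part of the input.
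\end{theorem}

\begin{remark}
For $\mmsf$ the dependence on $p$ is nearly the best possible. If $G$ is a star with unit costs and each pair joins the center to its own leaf, then $\stf(S)=|S|$. So the problem contains $p$-dimensional matching, which is NP-hard to approximate within $\Omega(p/\log p)$ \cite{HSS06}. We have not optimized the constants. Unlike \cite{GNR16}, we do not treat $p$-systems that are not given as intersections of matroids.
\end{remark}

We now outline the proofs. All the algorithms start from one relaxation. For a vector $y$ of weights on the pairs, let $U(y)$ be the LP value of the rent-or-buy problem in which an edge can be bought for $c_e$, or rented to pair $i$ for $y_ic_e$. The function $U$ is concave, so it can be maximized over the matroid polytope, and its maximum is at least half the optimum of $\mmsf$. The main point is the converse: for \emph{every} $y$ in the polytope, some scenario costs $\Omega(U(y))$. We prove this in two steps. Strict shares show that a random set $R$ with marginals $y$ costs $\Omega(U(y))$ in expectation; this step is the sample-and-augment argument of \cite{GKPR07}. The set $R$ is usually not independent, and a priori its cost could come from exactly those pairs that must be discarded. Cross-monotone shares rule this out. The share of a pair and its chance of surviving contention resolution both decrease as $R$ grows, so the two are positively correlated. This use of a correlation inequality follows the analysis of submodular functions by Chekuri, Vondr\'ak and Zenklusen \cite{CVZ14}.

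For $\rsf$, the same inequality shows that an LP for static policies has value $O(\opt)$. The LP gives a fractional first stage and a second-stage budget $w_i$ for each pair. Sampling is of no use in rounding it, because the adversary chooses the scenario after seeing $E_0$ and will pick the unlucky pairs. We need one network that respects \emph{all} the budgets up to a constant factor (Theorem~\ref{thm:round}). The budgets may be on very different scales, and a cheap path for a pair may pass through many components of $E_0$. We filter the terminals one scale at a time and shrink the metric around the chosen centers, so that different scales charge different parts of the LP cost. A potential function then pays for undoing the shrinking. The shrinking is a discrete form of moat growing \cite{AKR95,GW95}, and well-separated terminals at geometric scales also appear in \cite{BC97,GK15}.

\medskip
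\noindent{\bf Organization:} Section~\ref{sec:prelim} defines the problems and the relaxation, and states the results that we take from the literature. Section~\ref{sec:maxmin} proves Theorem~\ref{thm:maxmin}, and Section~\ref{sec:several} extends it to several matroids and knapsacks. Section~\ref{sec:robust} treats $\rsf$ and completes the proofs of Theorems~\ref{thm:robust} and~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

For a vector $a$ and a set $X$ we write $a(X)=\sum_{i\in X}a_i$. For $y\in[0,1]^D$, let $R(y)$ denote the random set that contains each $i\in D$ independently with probability $y_i$.

\subsection{Matroids and Contention Resolution}

A matroid $\M=(D,\I)$ is a nonempty downward-closed family in which, for every $X\subseteq D$, all maximal independent subsets of $X$ have the same size $r_\M(X)$. The set $\spn_\M(X)$ consists of the elements $i$ with $r_\M(X\cup\{i\})=r_\M(X)$, and it has the same rank as $X$. The convex hull of the independent sets is
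\[
\cP_\M=\{y\in\Rset_{\ge0}^D \mid y(X)\le r_\M(X)\ \ \forall X\subseteq D\}.
\]
Matroids are given by independence oracles, which suffice to separate over $\cP_\M$ in polynomial time \cite{Sch03}. The next theorem is used only in the analysis.

\begin{theorem}[\cite{CVZ14}]\label{thm:crs}
For every $y\in\cP_\M$ there is a randomized map $\pi$ that sends each $R\subseteq D$ to an independent subset of $R$, such that
(a) $\Pr[i\in\pi(R)]\ge\Pr[i\in\pi(R')]$ whenever $i\in R\subseteq R'$, and
(b) $\Pr[i\in\pi(R(y))\mid i\in R(y)]\ge 1-1/e$ whenever $y_i>0$.
\end{theorem}

We also use Harris's inequality \cite{Har60}: if $f,g:2^D\to\Rset$ are both nonincreasing, then $\E[f(R)g(R)]\ge\E[f(R)]\,\E[g(R)]$ for $R=R(y)$.

\subsection{Max-Min and Robust Steiner Forest}

We assume that $G$ is connected and that the costs are nonnegative integers. For $F\subseteq E$, let $\stf_F(S)$ be the value of $\stf(S)$ when the edges of $F$ have cost zero, and let $\aug_F(i)=\stf_F(\{i\})$.

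\begin{definition}[$\mmsf$ and $\rsf$]
Given $G$, $c$, $D$ and a downward-closed family $\I\subseteq2^D$, the optimum of $\mmsf$ is $\max_{S\in\I}\stf(S)$. Given also $\lambda\ge1$, the optimum of $\rsf$ is
\[
\min_{E_0\subseteq E}\Big(c(E_0)+\lambda\cdot\max_{S\in\I}\stf_{E_0}(S)\Big).
\]
\end{definition}

In the most general setting, $\I$ is described by matroids $\M_1,\dots,\M_p$ and size vectors $\sigma^1,\dots,\sigma^q\in\Rset^D_{\ge0}$, with $p+q\ge1$. A set $S$ is in $\I$ if it is independent in every $\M_l$ and $\sigma^l(S)\le1$ for every $l\le q$. We delete the pairs that lie in no scenario, so every singleton is in $\I$. Let
\[
\cP=\{y\in[0,1]^D\mid y\in\cP_{\M_l}\ \ \forall l\le p,\quad \sigma^l\cdot y\le1\ \ \forall l\le q\}.
\]
This polytope contains the indicator vector $\mathbf 1_S$ of every scenario $S$. For a single matroid $\M$ it equals $\cP_\M$.

\subsection{LP Relaxation}\label{sec:lp}

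The variable $x_e$ is the extent to which edge $e$ is bought for all pairs, and $z_{ie}$ is the extent to which it is rented to pair $i$. The variable $w_i$ bounds the rent of pair $i$. For $W\subseteq V$, let $\delta(W)$ be the set of edges with exactly one end in $W$. Let $\K$ be the set of vectors $(x,w)\ge0$ for which there is a $z\ge0$ with
\begin{align}
\sum_{e\in\delta(W)}(x_e+z_{ie})&\ge1 &&\forall i\in D,\ \forall W\subseteq V \text{ with } |W\cap\{s_i,t_i\}|=1 \text{ and } s_i\ne t_i,\label{eq:cut}\\
\sum_{e\in E}c_ez_{ie}&\le w_i &&\forall i\in D.\label{eq:rent}
\end{align}
For $y\in\Rset^D_{\ge0}$ define
\[
U(y)=\min_{(x,w)\in\K}\ (c\cdot x+y\cdot w).
\]

\begin{fact}\label{fact:lp}
The following hold.
(a) $U(\theta y)\le\theta U(y)$ for $\theta\ge1$, and $U(\theta y)\ge\theta U(y)$ for $0\le\theta\le1$.
(b) $\stf(S)\le2U(\mathbf 1_S)$ for every $S\subseteq D$.
(c) For every $\lambda\ge1$,
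\begin{equation}\label{eq:minimax}
\max_{y\in\cP}U(\lambda y)=\min_{(x,w)\in\K}\Big(c\cdot x+\lambda\max_{y\in\cP}y\cdot w\Big),
\end{equation}
and optimal solutions of both sides can be computed in polynomial time.
\end{fact}

\begin{proof}
Part (a) holds because $c\cdot x\ge0$. For (b), the vector $x+\sum_{i\in S}z_i$ is feasible for the cut relaxation of Steiner Forest on $S$ and costs at most $c\cdot x+w(S)$. That relaxation has integrality gap at most $2$ \cite{AKR95,GW95}.

Equation \eqref{eq:minimax} is the minimax theorem. Constraint \eqref{eq:cut} says that $x+z_i$ supports a unit flow from $s_i$ to $t_i$, so $U(\lambda y)$ is the value of an LP of polynomial size in which $y$ occurs only in the objective. In the dual of this LP, $y$ occurs only on the right-hand side. Hence the left side of \eqref{eq:minimax} is a single LP in $y$ and the dual variables, and we can separate over its constraints. The right side is an LP with an extra variable $\tau$ and the constraints $\tau\ge y\cdot w$ for $y\in\cP$. We separate over these by optimizing over $\cP$.
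\end{proof}

\subsection{Cost Shares}\label{sec:shares}

We rely on two cost sharing schemes for Steiner Forest. They need not be related to each other.

\begin{theorem}[Strict shares \cite{FKLS10}]\label{thm:strict}
For every $R\subseteq D$ there are a forest $\A(R)$ that connects the pairs of $R$ and numbers $\xi(i,R)\ge0$, $i\in R$, such that
(a) $c(\A(R))\le2\,\stf(R)$,
(b) $\sum_{i\in R}\xi(i,R)\le\stf(R)$, and
(c) $\aug_{\A(R\setminus\{i\})}(i)\le3\,\xi(i,R)$ for every $i\in R$.
\end{theorem}

\begin{theorem}[Cross-monotone shares \cite{KLSZ08}]\label{thm:cross}
There are numbers $\chi(i,R)\ge0$ for $i\in R\subseteq D$, computable in polynomial time, such that
(a) $\chi(i,R)\ge\chi(i,R')$ whenever $i\in R\subseteq R'$, and
(b) $\frac12\stf(R)\le\sum_{i\in R}\chi(i,R)\le\stf(R)$ for every $R$.
\end{theorem}

For any $i\in D$ and $R\subseteq D$ we put $\chi_i(R)=\chi(i,R\cup\{i\})$. This is a nonincreasing function of $R$ that depends only on $R\setminus\{i\}$. Applying (a) and then the upper bound in (b) to $S$ gives the following.

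\begin{fact}\label{fact:core}
If $S\subseteq R$, then $\sum_{i\in S}\chi(i,R)\le\stf(S)$.
\end{fact}

\section{A $32$-approximation for Max-Min Steiner Forest}\label{sec:maxmin}

In this section $\I$ is a single matroid $\M$. Algorithm~\ref{alg:maxmin} has two stages after the LP is solved. Stage 1 samples a set of pairs that is expensive but may be dependent. Stage 2 extracts an independent set that retains a constant fraction of the cost. The algorithm also returns a number $Z$, which is a lower bound on $\stf(S)$ by Fact~\ref{fact:core}. We analyze the two stages for an arbitrary $y\in\cP_\M$, since Section~\ref{sec:robust} needs this generality.

\begin{algorithm}[ht]
\caption{Approximation algorithm for $\mmsf$ under a matroid $\M$.}\label{alg:maxmin}
\begin{algorithmic}[1]
\State Compute $y\in\cP_\M$ that maximizes $U(y)$.
\State \textbf{Stage 1 -} Sample $R=R(y)$.
\State \textbf{Stage 2 -} Give each $i\in R$ the weight $\chi(i,R)$. Find a maximum-weight independent set $S\subseteq R$ by the greedy algorithm.
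\State Return $S$ and $Z=\sum_{i\in S}\chi(i,R)$.
\end{algorithmic}
\end{algorithm}

\subsection{Stage 1: Sampling Pairs}

\begin{lemma}\label{lm:sample}
For every $y\in[0,1]^D$ we have $U(y)\le5\,\E[\stf(R(y))]$.
\end{lemma}

\begin{proof}
Let $R=R(y)$. Suppose that we buy $\A(R)$ and rent to each $i\in D$ a cheapest set of edges that completes an $s_i$--$t_i$ path. This gives a random point of $\K$. As $\K$ is convex, it contains the expectation $(x,w)$ of this point. Here $c\cdot x=\E[c(\A(R))]\le2\,\E[\stf(R)]$ and $w_i=\E[\aug_{\A(R)}(i)]$.

If $i\in R$ then $\aug_{\A(R)}(i)=0$, and otherwise $R=R\setminus\{i\}$. Thus $w_i\le\E[\aug_{\A(R\setminus\{i\})}(i)]$. The event $i\in R$ has probability $y_i$ and is independent of $R\setminus\{i\}$. By Theorem~\ref{thm:strict},
\[
y\cdot w\le\E\Big[\sum_{i\in R}\aug_{\A(R\setminus\{i\})}(i)\Big]\le3\,\E\Big[\sum_{i\in R}\xi(i,R)\Big]\le3\,\E[\stf(R)].\qedhere
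\]
\end{proof}

\subsection{Stage 2: Extracting an Independent Set}

\begin{lemma}\label{lm:extract}
For every $y\in\cP_\M$, Stages 1 and 2 give $\E[Z]\ge\frac12(1-1/e)\,\E[\stf(R(y))]$.
\end{lemma}

\begin{proof}
Let $\pi$ be the map from Theorem~\ref{thm:crs}, and let $\kappa_i(R)=\Pr[i\in\pi(R\cup\{i\})]$, where the probability is over $\pi$ alone. Like $\chi_i$, the function $\kappa_i$ is nonincreasing and depends only on $R\setminus\{i\}$. For $R=R(y)$ and $y_i>0$ we have $\E[\kappa_i(R)]\ge1-1/e$. The set $\pi(R)$ is an independent subset of $R$, so its weight is at most $Z$. Using Harris's inequality in the third step,
\begin{align*}
\E[Z]&\ge\E\Big[\sum_{i\in\pi(R)}\chi(i,R)\Big]=\sum_{i\in D}y_i\,\E[\kappa_i(R)\chi_i(R)]\\
&\ge(1-1/e)\sum_{i\in D}y_i\,\E[\chi_i(R)]=(1-1/e)\,\E\Big[\sum_{i\in R}\chi(i,R)\Big].
\end{align*}
The lower bound in Theorem~\ref{thm:cross}(b) finishes the proof.
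\end{proof}

\subsection{Cost Analysis for $\mmsf$}

Lemmas~\ref{lm:sample} and~\ref{lm:extract} and Fact~\ref{fact:core} combine as follows.

\begin{corollary}\label{cor:matroid}
Let $\Gamma=10/(1-1/e)<15.82$. For every $y\in\cP_\M$,
\[
U(y)\le\Gamma\cdot\E[Z]\le\Gamma\cdot\max_{S\in\I}\stf(S).
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:maxmin}]
By Fact~\ref{fact:lp}(b), the vector $y$ in Algorithm~\ref{alg:maxmin} has $U(y)\ge\opt/2$. Hence $\E[Z]\ge\opt/31.64$. We always have $Z\le\stf(S)\le\opt$, and therefore $\Pr[Z\ge\opt/32]\ge1/31.64-1/32$, which is a positive constant. We repeat the two stages $O(\log(1/\epsilon))$ times and keep the run with the largest $Z$. With probability at least $1-\epsilon$, its scenario costs at least $\opt/32$.
\end{proof}

\section{Several Matroids and Knapsack Constraints}\label{sec:several}

We now let $\I$ be the intersection of $p$ matroids and $q$ knapsack constraints. We can no longer find a maximum-weight feasible subset of the sample, and approximating it would lose the factor $p+q$ a second time. We use two samples instead. The first one fixes the weights, and the scenario is extracted from the second.

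Let $y\in\cP$ and $b=1/(8(p+2q))$. The procedure is the following.
\begin{enumerate}
\item Draw two independent copies $R_1,R_2$ of $R(by)$, and set $a_i=\chi_i(R_1)$ for all $i\in D$.
\item Scan $R_2$ in nonincreasing order of $a_i$, with ties broken by a fixed order on $D$. Add each pair to a set $J$, initially empty, if $J$ stays independent in all $p$ matroids.
\item Call $i$ \emph{crowded} if $\sigma^l(R_2\setminus\{i\})>1/2$ for some $l\le q$. Let $S$ be the set of pairs in $J$ that are not crowded.
\item Return $S$ and $Z=\sum_{i\in S}\chi(i,R_1\cup R_2)$.
\end{enumerate}
As before, $Z\le\stf(S)$ by Fact~\ref{fact:core}. The first lemma is a standard calculation for linear weights, in the style of \cite{CVZ14}.

\begin{lemma}\label{lm:linear}
The set $S$ is in $\I$, and $\E[a(S)\mid R_1]\ge\frac78\,b\,(a\cdot y)$.
\end{lemma}

\begin{proof}
The matroid constraints hold by construction, and singletons are scenarios. If $S$ contains two distinct pairs $i$ and $i'$, then $\sigma^l(S)\le\sigma^l(R_2\setminus\{i\})+\sigma^l(R_2\setminus\{i'\})\le1$ for each $l$. So $S\in\I$.

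Fix $R_1$ and number the pairs $1,2,\dots$ in the order of the scan. Let $J_t=J\cap\{1,\dots,t\}$. Call $i$ \emph{blocked} if $J_{i-1}\cup\{i\}$ is dependent in one of the matroids. This event is independent of the event $i\in R_2$. A blocked pair $i\le t$ lies in $\spn_{\M_l}(J_t)$ for some $l$, and $y(\spn_{\M_l}(J_t))\le|J_t|$ because $y\in\cP_{\M_l}$. Therefore
\[
\E|J_t|=\sum_{i\le t}by_i\Pr[i\text{ is not blocked}]\ge b\sum_{i\le t}y_i-bp\,\E|J_t|.
\]
It follows that $\E|J_t|\ge(1-bp)\,b\sum_{i\le t}y_i$ for every $t$. The weights are nonnegative and nonincreasing, so summation by parts gives $\E[a(J)]\ge(1-bp)\,b\,(a\cdot y)$.

Since $\E[\sigma^l(R_2)]\le b$, Markov's inequality shows that $i$ is crowded with probability at most $2bq$. This event is also independent of $i\in R_2$. The crowded pairs of $R_2$ thus have expected weight at most $2bq\cdot b\,(a\cdot y)$. Finally, $1-bp-2bq=7/8$.
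\end{proof}

The shares in $R_1\cup R_2$ may be smaller than the weights $a_i$ that guided the choice of $S$. We show that enough is left.

\begin{lemma}\label{lm:dilute}
$\E[Z]\ge\frac18\,\E[\stf(R_1)]$.
\end{lemma}

\begin{proof}
Let $Q=R_1\cup R_2$ and $h=\E[\stf(R_1)]$, and define
\[
g_1=b\sum_{i\in D}y_i\,\E[\chi_i(R_1)],\qquad g_2=b\sum_{i\in D}y_i\,\E[\chi_i(Q)].
\]
For $i\in R_2$ we have $a_i\ge\chi(i,Q)$ by cross-monotonicity. As $S\subseteq R_2$,
\[
Z\ge a(S)-\sum_{i\in R_2}\big(a_i-\chi(i,Q)\big).
\]
The event $i\in R_2$ is independent of $R_1$ and of $Q\setminus\{i\}$. Hence the sum has expectation $g_1-g_2$, and Lemma~\ref{lm:linear} gives $\E[Z]\ge\frac78g_1-(g_1-g_2)=g_2-\frac18g_1$.

We bound both terms by Theorem~\ref{thm:cross}(b). First, $g_1=\E[\sum_{i\in R_1}\chi(i,R_1)]\le h$. Second, $\Pr[i\in Q]\le2by_i$, and so
\[
2g_2\ge\E\Big[\sum_{i\in Q}\chi(i,Q)\Big]\ge\tfrac12\,\E[\stf(Q)]\ge\tfrac12h.
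\]
Thus $\E[Z]\ge h/4-h/8=h/8$.
\end{proof}

Lemma~\ref{lm:sample} and Fact~\ref{fact:lp}(a) give $\E[\stf(R_1)]\ge U(by)/5\ge bU(y)/5$. This yields the counterpart of Corollary~\ref{cor:matroid}.

\begin{corollary}\label{cor:general}
Let $\Gamma=320(p+2q)$. For every $y\in\cP$,
\[
U(y)\le\Gamma\cdot\E[Z]\le\Gamma\cdot\max_{S\in\I}\stf(S).
\]
\end{corollary}

If $y$ maximizes $U$ over $\cP$, then $\E[Z]\ge\opt/(2\Gamma)$. Since $Z\le\opt$, we have $Z\ge\opt/(4\Gamma)$ with probability at least $1/(4\Gamma)$. Keeping the best of $O(\Gamma\log(1/\epsilon))$ runs proves the part of Theorem~\ref{thm:general} that concerns $\mmsf$.

\section{A Constant-Factor Approximation for Robust Steiner Forest}\label{sec:robust}

Our algorithm for $\rsf$ solves the right side of \eqref{eq:minimax} and rounds the solution by the following theorem, which does not involve $\I$.

\begin{theorem}\label{thm:round}
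Given $(x,w)\in\K$, one can compute in deterministic polynomial time edge sets $E_0$ and $P_i$, $i\in D$, such that $c(E_0)\le86\,(c\cdot x)$ and, for every $i\in D$, the set $E_0\cup P_i$ connects $s_i$ to $t_i$ and $c(P_i)\le96\,w_i$.
\end{theorem}

The rounding has three stages. Stage 1 selects centers at every scale and defines a sequence of shrinking metrics. Stage 2 converts a short distance in one of these metrics into edges of $G$. Stage 3 decides, for each pair, whether its edges are bought now or postponed. Algorithm~\ref{alg:robust} is a summary.

\begin{algorithm}[ht]
\caption{Approximation algorithm for $\rsf$.}\label{alg:robust}
\begin{algorithmic}[1]
\State Compute an optimal solution $(x,w)$ of the right side of \eqref{eq:minimax}.
\State Compute the centers $C_\ell$ and the metrics $d_\ell$ (Section~\ref{sec:filter}). Set $E_0\gets\emptyset$.
\For{each pair $i\in D$, in any order}
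\State Compute $F'\supseteq E_0$ that connects $s_i$ to $t_i$, by Lemma~\ref{lm:route} with $F=E_0$.
\If{$c(F'\setminus E_0)>96\,\hw_i$} $E_0\gets F'$ and $P_i\gets\emptyset$
\Else{} $P_i\gets F'\setminus E_0$
\EndIf
\EndFor
\State Buy $E_0$. When a scenario $S$ is revealed, buy $\bigcup_{i\in S}P_i$.
\end{algorithmic}
\end{algorithm}

\subsection{Stage 1: Filtering Terminals}\label{sec:filter}

Let $\eta=1/100$, let $\hw_i=\max\{w_i,\eta\}$, and let $\Delta_\ell=2\eta\cdot4^\ell$ for $\ell\ge0$. Let $d_0$ be the shortest-path metric of $(G,c)$; our metrics may assign distance zero to distinct vertices. Let $L$ be the first level for which $\Delta_L\ge2\max_i\hw_i$ and $\Delta_L>\max_{u,v}d_0(u,v)$. It is polynomial in the input size.

Suppose that $d_\ell$ has been defined. Pair $i$ is \emph{active at level $\ell$} if
\[
\Delta_\ell\ge2\hw_i\qquad\text{and}\qquad d_\ell(s_i,t_i)\ge\Delta_\ell.
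\]
For $\ell<L$, let $C_\ell$ be a maximal set of endpoints of active pairs whose pairwise $d_\ell$-distances are at least $2\Delta_\ell$. Its elements are the \emph{centers of level $\ell$}. By maximality, every endpoint $v$ of an active pair has a center $\ctr_\ell(v)\in C_\ell$ with $d_\ell(v,\ctr_\ell(v))<2\Delta_\ell$. We define $d_{\ell+1}$ as the shortest-path metric of the complete graph on $V$ with the lengths
\begin{equation}\label{eq:len}
\mathrm{len}_\ell(u,v)=\max\big\{0,\ d_\ell(u,v)-\Delta_\ell\cdot|\{u,v\}\cap C_\ell|\big\}.
\end{equation}
Informally, the ball of radius $\Delta_\ell$ around each center is shrunk to a point. Since $d_{\ell+1}\le d_\ell$, no pair is active at level $L$.

For $a\in C_\ell$ and $u\in V$, let $\phi_{\ell,a}(u)=\max\{0,\Delta_\ell-d_\ell(a,u)\}$.

\begin{lemma}\label{lm:shrink}
For all $\ell<L$ and $u,v\in V$,
\[
\sum_{a\in C_\ell}|\phi_{\ell,a}(u)-\phi_{\ell,a}(v)|\le d_\ell(u,v)-d_{\ell+1}(u,v).
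\]
\end{lemma}

\begin{proof}
Say that $u$ is \emph{inside} $a$ if $\phi_{\ell,a}(u)>0$. In that case $d_{\ell+1}(u,a)=0$. The centers are $2\Delta_\ell$ apart, so each vertex is inside at most one of them. If neither $u$ nor $v$ is inside a center, the left side is zero. If both are inside the same center, then $d_{\ell+1}(u,v)=0$ and the left side is at most $d_\ell(u,v)$ by the triangle inequality. If $u$ is inside $a$ and $v$ is inside no center, then
\[
d_{\ell+1}(u,v)=d_{\ell+1}(a,v)\le d_\ell(a,v)-\Delta_\ell\le d_\ell(u,v)-\phi_{\ell,a}(u).
\]
The case with $u$ and $v$ exchanged is symmetric. If $u$ is inside $a$ and $v$ is inside $a'\ne a$, then
\[
d_{\ell+1}(u,v)=d_{\ell+1}(a,a')\le d_\ell(a,a')-2\Delta_\ell\le d_\ell(u,v)-\phi_{\ell,a}(u)-\phi_{\ell,a'}(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:centers}
$\sum_{\ell<L}\Delta_\ell|C_\ell|\le2\,(c\cdot x)$.
\end{lemma}

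\begin{proof}
Let $a\in C_\ell$ be an endpoint of the active pair $i$, and write $\phi=\phi_{\ell,a}$. This function equals $\Delta_\ell$ at $a$ and zero at the other endpoint of the pair. So for $0\le\tau<\Delta_\ell$, the set $\{u\mid\phi(u)>\tau\}$ separates $s_i$ from $t_i$. Integrating \eqref{eq:cut} over $\tau$ gives
\[
\sum_{e=uv\in E}(x_e+z_{ie})\,|\phi(u)-\phi(v)|\ge\Delta_\ell.
\]
We have $|\phi(u)-\phi(v)|\le d_\ell(u,v)\le c_e$. By \eqref{eq:rent}, the terms with $z_{ie}$ contribute at most $w_i\le\Delta_\ell/2$. The terms with $x_e$ therefore contribute at least $\Delta_\ell/2$. Summing over all centers and levels and applying Lemma~\ref{lm:shrink},
\[
\frac12\sum_{\ell<L}\Delta_\ell|C_\ell|\le\sum_{e=uv\in E}x_e\sum_{\ell<L}\big(d_\ell(u,v)-d_{\ell+1}(u,v)\big)\le c\cdot x.\qedhere
\]
\end{proof}

\subsection{Stage 2: Converting Shrunken Distances to Paths}

Two vertices that are close in $d_\ell$ may be far apart in $G$, because the path between them may cross many shrunken balls. When we buy such a path, however, we also merge the components of all their centers. The following potential records this gain.

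For $F\subseteq E$ and $j<L$, let $n_j(F)$ be the number of components of $(V,F)$ that contain a center of level $j$ or higher. Define
\[
\Pi_\ell(F)=\sum_{j<\ell}\Delta_j\,n_j(F)\qquad\text{and}\qquad\Pi(F)=\Pi_L(F).
\]
Each $n_j$ is nonincreasing in $F$. So if $F\subseteq F'$, then $0\le\Pi_\ell(F)-\Pi_\ell(F')\le\Pi(F)-\Pi(F')$. By Lemma~\ref{lm:centers},
\begin{equation}\label{eq:pot}
\Pi(\emptyset)\le\sum_{\ell<L}|C_\ell|\sum_{j\le\ell}\Delta_j\le\frac43\sum_{\ell<L}\Delta_\ell|C_\ell|\le\frac83\,(c\cdot x).
\end{equation}

\begin{lemma}\label{lm:path}
Given $F\subseteq E$, vertices $u,v$ and a level $\ell\le L$, one can compute in polynomial time a set $F'\supseteq F$ that connects $u$ to $v$ and satisfies
\[
c(F'\setminus F)\le d_\ell(u,v)+\Delta_\ell+3\big(\Pi_\ell(F)-\Pi_\ell(F')\big).
\]
\end{lemma}

\begin{proof}
If $F$ already connects $u$ to $v$, we return $F$. Otherwise we use induction on the level. At level $0$ we add a shortest $u$--$v$ path of $G$.

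Consider level $\ell+1$. Take a shortest $u$--$v$ path in the complete graph with the lengths \eqref{eq:len}. We may assume that all its interior vertices are in $C_\ell$, since by the triangle inequality for $d_\ell$, skipping a vertex outside $C_\ell$ does not increase the length. Contract the components of $(V,F)$. The path becomes a walk, from which we extract a simple path. This gives distinct components $K_0,\dots,K_r$ with $u\in K_0$ and $v\in K_r$, and steps $(u_1,v_1),\dots,(u_r,v_r)$ of the original path with $u_j\in K_{j-1}$ and $v_j\in K_j$. The total length of these steps is at most $d_{\ell+1}(u,v)$.

Let $N$ be the number of components among $K_0,\dots,K_r$ that contain a vertex of $C_\ell$. For $0<j<r$, the vertex $v_j$ is an interior vertex of the original path and hence lies in $C_\ell$. So $r\le N+1$. Each $K_j$ contains at most two ends of the chosen steps, so by \eqref{eq:len},
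\[
\sum_{j=1}^rd_\ell(u_j,v_j)\le d_{\ell+1}(u,v)+2N\Delta_\ell.
\]
Apply the lemma at level $\ell$ to $(u_1,v_1),\dots,(u_r,v_r)$ in turn, each time starting from the edge set produced so far. The final set $F'$ joins $K_0,\dots,K_r$ into one component. The potential terms telescope, and we get
\[
c(F'\setminus F)\le d_{\ell+1}(u,v)+(3N+1)\Delta_\ell+3\big(\Pi_\ell(F)-\Pi_\ell(F')\big).
\]
We also have $n_\ell(F)-n_\ell(F')\ge N-1$. Hence
\[
(3N+1)\Delta_\ell=4\Delta_\ell+3(N-1)\Delta_\ell\le\Delta_{\ell+1}+3\Delta_\ell\big(n_\ell(F)-n_\ell(F')\big),
\]
which gives the bound for level $\ell+1$.

For the running time, say that a recursive call is \emph{proper} if its two vertices are not yet connected when it starts. A proper call reduces the number of components, and calls at the same level do not overlap in time. So there are fewer than $n$ proper calls at each level. Each makes at most $n$ further calls, and all other calls return at once.
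\end{proof}

\subsection{Stage 3: Buying or Postponing a Pair}

\begin{lemma}\label{lm:route}
Given $F\subseteq E$ and a pair $i$, one can compute in polynomial time a set $F'\supseteq F$ that connects $s_i$ to $t_i$ and satisfies
\[
c(F'\setminus F)\le48\,\hw_i+16\big(\Pi(F)-\Pi(F')\big).
\]
\end{lemma}

\begin{proof}
Write $s=s_i$ and $t=t_i$. Let $\ell$ be the first level with $\Delta_\ell\ge2\hw_i$. Then $\Delta_\ell<8\hw_i$; for $\ell=0$ this follows from $\hw_i\ge\eta$. Let $h\ge\ell$ be the first level, from $\ell$ on, at which $i$ is not active. Then $h\le L$ and $d_h(s,t)<\Delta_h$. If $h=\ell$, one application of Lemma~\ref{lm:path} at level $\ell$ suffices, as $2\Delta_\ell<16\hw_i$.

Suppose that $h>\ell$. We connect the consecutive vertices of the sequence
\[
s,\ \ctr_\ell(s),\ \ctr_{\ell+1}(s),\ \dots,\ \ctr_{h-1}(s),\ \ctr_{h-1}(t),\ \dots,\ \ctr_\ell(t),\ t
\]
one link at a time. The \emph{drop} of a link is the decrease in $\Pi$ while it is processed. The drops add up to $\Pi(F)-\Pi(F')$.

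For the first and the last link we apply Lemma~\ref{lm:path} at level $\ell$. Each costs at most $3\Delta_\ell<24\hw_i$ plus three times its drop.

Every other link joins two centers $a,a'$. Let $j$ be the smaller of their two levels in the sequence. We claim that $d_{j+1}(a,a')\le9\Delta_j$. For $v\in\{s,t\}$, equation \eqref{eq:len} gives $d_{j+1}(v,\ctr_j(v))\le\Delta_j$. Consequently, if $j<h-1$,
\[
d_{j+1}(\ctr_j(v),\ctr_{j+1}(v))\le\Delta_j+2\Delta_{j+1}=9\Delta_j,
\]
and for the middle link, where $j=h-1$,
\[
d_{j+1}(\ctr_j(s),\ctr_j(t))\le\Delta_j+\Delta_{j+1}+\Delta_j=6\Delta_j.
\]
If $a$ and $a'$ are already connected, the link costs nothing. Otherwise we apply Lemma~\ref{lm:path} at level $j+1$, and pay at most $9\Delta_j+\Delta_{j+1}=13\Delta_j$ plus three times the drop. Both $a$ and $a'$ are centers of level $j$ or higher, so $n_j$ decreases and the drop is at least $\Delta_j$. The link thus costs at most $16$ times its drop. Adding over the links proves the lemma.
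\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Consider the loop of Algorithm~\ref{alg:robust}. The set $E_0$ only grows, so at the end $E_0\cup P_i$ connects $s_i$ to $t_i$ for every $i$.

When $E_0$ is replaced by $F'$, we have $48\hw_i<\frac12c(F'\setminus E_0)$. Lemma~\ref{lm:route} then gives $c(F'\setminus E_0)\le32(\Pi(E_0)-\Pi(F'))$. These bounds telescope, and by \eqref{eq:pot} the final set satisfies
\[
c(E_0)\le32\,\Pi(\emptyset)\le\frac{256}{3}\,(c\cdot x)\le86\,(c\cdot x).
\]
In both branches $c(P_i)\le96\hw_i$. If $w_i\ge\eta$, this is the required bound. If $w_i<\eta$, then $c(P_i)\le96\eta<1$, and so $c(P_i)=0$ because the costs are integers.
\end{proof}

\subsection{Cost Analysis for $\rsf$}

It remains to compare the LP with the optimum. This needs an argument, since the LP charges the pairs of a scenario separately whereas an optimal second stage lets them share edges. Let $\Gamma$ be the value from Corollary~\ref{cor:matroid} for a single matroid, and from Corollary~\ref{cor:general} in general.

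\begin{lemma}\label{lm:robustlp}
The common value of the two sides of \eqref{eq:minimax} is at most $\Gamma\cdot\opt$, where $\opt$ is the optimum of $\rsf$.
\end{lemma}

\begin{proof}
Let $E^*$ be an optimal first stage. Let $c'$ be obtained from $c$ by setting the costs of the edges of $E^*$ to zero, and let $U'$ be the function $U$ for the costs $c'$. Given a solution of \eqref{eq:cut} and \eqref{eq:rent} for $c'$, set $x_e=1$ and $z_{ie}=0$ for all $e\in E^*$ and $i\in D$. The result is a solution for $c$ with the same $w$, and the cost of $x$ has increased by $c(E^*)$. So for every $y\in\cP$,
\[
U(\lambda y)\le c(E^*)+U'(\lambda y)\le c(E^*)+\lambda U'(y)\le c(E^*)+\lambda\Gamma\max_{S\in\I}\stf_{E^*}(S)\le\Gamma\cdot\opt.
\]
The second inequality is Fact~\ref{fact:lp}(a). The third is Corollary~\ref{cor:matroid} or~\ref{cor:general}, applied to the costs $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust} and of the remaining part of Theorem~\ref{thm:general}]
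Algorithm~\ref{alg:robust} is deterministic and runs in polynomial time. For every scenario $S$ we have $\mathbf 1_S\in\cP$. By Theorem~\ref{thm:round} and Lemma~\ref{lm:robustlp}, the total cost in scenario $S$ is at most
\[
86\,(c\cdot x)+96\,\lambda\,w(S)\le96\Big(c\cdot x+\lambda\max_{y\in\cP}y\cdot w\Big)\le96\,\Gamma\cdot\opt.
\]
For a single matroid, $96\,\Gamma<1520$. In general, $96\,\Gamma=O(p+q)$.
\end{proof}

\end{document}
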